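\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\bz}{\beta_{n,0}}
\newcommand{\hb}{\widehat\beta_n}
\newcommand{\tb}{\widetilde\beta_n}
\newcommand{\sh}{\beta^\sharp}
\newcommand{\hw}{\widehat w}
\newcommand{\hk}{\widehat\kappa}
\newcommand{\hth}{\widehat\theta}
\newcommand{\hL}{\widehat\Lambda_n}
\newcommand{\eps}{\varepsilon}

\title{Sharp Expansions of Model Selection Principles in High-Dimensional Misspecified Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalized AIC and BIC come from expansions of the Kullback--Leibler and Bayesian principles in misspecified generalized linear models. Basu, Feng and Lv established these expansions for models of size $d=o(n^{1/3})$, and estimated the terms due to misspecification for $d=o(n^{1/4})$. We show that the errors are governed by one weighted sum of squared leverages $\Lambda_n$, which is of order $d^2/n$ for balanced designs. Both expansions hold with vanishing remainder when $\Lambda_n\to0$, and with remainder $o(d)$ when $\Lambda_n=o(d)$. Lower bounds valid for every design show that these thresholds are exact, and that no estimator of the misspecification terms is consistent unless $\Lambda_n\to0$. The main step is a deterministic bound on the Laplace approximation, obtained from the Brascamp--Lieb inequality. It holds in every dimension and for every design, and has optimal constants for Poisson regression.
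\end{abstract}

\section{Introduction}

Regression problems with many more covariates than observations are usually handled by producing a list of sparse candidate models and ranking them. A candidate may itself contain many covariates, and no candidate need be correct. Since the ranking criteria are derived from asymptotic expansions, one needs to know how large a candidate can be before those expansions fail.

The AIC (Akaike, 1973) comes from the Kullback--Leibler (KL) principle, and the BIC (Schwarz, 1978) from the Bayesian principle. Takeuchi (1976) adapted the first to misspecified models, whose likelihood theory is given in White (1982). Chen and Chen (2008) adapted the second to large model spaces. Lv and Liu (2014) expanded both principles in misspecified generalized linear models (GLMs) of fixed size, and Basu, Feng and Lv (2014) let the size $d$ grow with the sample size $n$. The expansions in that paper require at best $d=o\{n^{1/3}(\log n)^{-2/3}\}$, and its estimator of the covariance contrast matrix requires $d=o(n^{1/4})$. Demirkaya et al.\ (2018) weakened the tail assumptions and studied selection consistency, again with $d$ below $n^{1/4}$ for that estimator.

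The Bayesian principle rests on the Laplace approximation, which has its own high-dimensional literature. Barber, Drton and Tan (2016) obtained a relative error of order $(d^3\log^3n/n)^{1/2}$ in GLMs, uniformly over sparse models; see also Bhattacharya and Pati (2020), Lee, Chae and Martin (2024), and Li and Lu (2026). Katsevich (2023, 2024) reached the range $d^2=o(n)$ and showed that it cannot be enlarged in general. Katsevich and Katsevich (2026) expanded the logarithm of a Laplace integral to any order, which allows $d$ up to $n^{1-\epsilon}$. These sharper results control the error through operator norms of the derivatives of the log-likelihood.

A simple example shows what such norms miss. Consider Poisson regression with $d$ groups of $n/d$ observations, one parameter per group, and means near one. The marginal likelihood under a flat prior is a product of gamma functions, so the error of the Laplace approximation to its logarithm is about $d^2/(12n)$. However, the standardized third and fourth derivatives have norms of order $d^{1/2}$ and $d$. The assumption of bounded norms fails, and inserting the actual norms gives $d^3/n$. The true error is the sum of the squared leverages divided by $12$. We show that this example is the worst case among all Poisson regressions, and that the same quantity, denoted by $\Lambda_n$ below, controls the whole theory.

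We make three contributions. First, we bound the error of the Laplace approximation by the sum of squared leverages, deterministically and without any assumption on derivative tensors or on the growth of $d$ (Theorem~\ref{t:lap}). Second, we prove the KL and Bayesian expansions with remainders $O(\Lambda_n)$ and $O_P(\Lambda_n^{1/2}+\Lambda_n)$, and obtain the latter rate for the estimated trace of the covariance contrast matrix (Theorems~\ref{t:kl}, \ref{t:est} and~\ref{t:bayes}). For balanced designs, both exponents $1/3$ and $1/4$ become $1/2$. Errors of order $o(d)$ persist up to $d=o(n)$, or up to a constant multiple of $n/\log n$ in logistic and Poisson regression. Third, we prove lower bounds that hold for each individual design (Theorem~\ref{t:low}).

Section~\ref{s:setup} describes the setting, and Section~\ref{s:main} states the expansions. Section~\ref{s:sharp} shows that they are sharp, and Section~\ref{s:disc} discusses their limits. All proofs are in the Appendix.

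\section{Model misspecification}\label{s:setup}

Let $Y_1,\dots,Y_n$ be independent responses with unknown distributions, and write $y$ for the response vector and $\eps=y-Ey$. A candidate model $\fM$ selects $d$ of the $p$ covariates. Its design matrix $X$ is deterministic, has rank $d$, and has nonzero rows $x_i^T$. The working model is a GLM with canonical link, with quasi-log-likelihood
\[
\ell_n(y,\beta)=\sum_{i=1}^n\{y_ix_i^T\beta-b(x_i^T\beta)\}.
\]
Its maximizer $\hb$, when it exists, is the quasi-maximum likelihood estimator (QMLE). We assume that $\eta_n(\beta)=E\ell_n(y,\beta)$ has a maximizer $\bz$, which gives the working model closest to the truth in KL divergence. Put
\[
\theta_i=x_i^T\bz,\qquad w_i=b''(\theta_i),\qquad m_i=EY_i-b'(\theta_i).
\]
The model biases $m_i$ satisfy $\sum_im_ix_i=0$. As in Lv and Liu (2014), define
\[
A_n=\sum_iw_ix_ix_i^T,\qquad B_n=\sum_i\var(Y_i)x_ix_i^T,\qquad H_n=A_n^{-1}B_n .
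\]
The covariance contrast matrix $H_n$ is the identity under correct specification. We take $B_n$ to be nonsingular whenever $\log|H_n|$ appears.

Let $P_{ij}=x_i^TA_n^{-1}x_j$, $\kappa_i=P_{ii}$ and $\kappa=\max_i\kappa_i$. The leverages are $h_i=w_i\kappa_i\le1$, and our central quantity is
\[
\Lambda_n=\sum_{i=1}^nw_i\kappa_i^2=\sum_{i=1}^nh_i^2/w_i .
\]
The definition of $A_n$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{e:lev}
\sum_jw_jP_{ij}^2=\kappa_i,\qquad \sum_ih_i=d,\qquad \frac{d^2}{\sum_iw_i}\le\Lambda_n\le d\kappa .
\end{equation}
Call the design \emph{balanced} if the $w_i$ are bounded away from $0$ and $\infty$ and $\max_ih_i=O(d/n)$. Then $\Lambda_n\asymp d^2/n$. None of the theorems assumes balance.

\section{Expansions of the model selection principles}\label{s:main}

\subsection{Technical conditions and properties of the QMLE}

Fix a constant $M\ge1$. The constants in $C$, $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $M$. Statements with $O(\cdot)$ are nonasymptotic, and those with $O_P(\cdot)$ refer to $n\to\infty$.

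\begin{condition}\label{c:b}
The function $b\in C^4(\R)$ satisfies $b''>0$, $|b'''|\le b''$ and $|b''''|\le b''$.
\end{condition}

\begin{condition}\label{c:mom}
For all $i$ and all integers $k\ge2$, $w_i\le M$ and $E|\eps_i|^k\le\frac12k!\,M^{k-1}w_i$.
\end{condition}

\begin{condition}\label{c:lev}
Either {\rm(a)} $M^{-1}\le b''\le M$ on $\R$, or {\rm(b)} $\kappa\log(2n)\le(480M^2)^{-1}$.
\end{condition}

Condition~\ref{c:b} is a fourth-order form of the self-concordance of Bach (2010). It holds for linear, logistic and Poisson regression. Bounds by $Kb''$ and $K^2b''$ reduce to it on replacing $(b(\theta),X,y)$ by $(b(\theta/K),KX,y/K)$. It takes the place of the continuity assumptions on Hessian matrices in Basu, Feng and Lv (2014). Condition~\ref{c:mom} holds for uniformly sub-exponential errors when the $w_i$ are bounded away from $0$ and $\infty$. Condition~\ref{c:lev}(a) restricts neither the design nor $d$. Condition~\ref{c:lev}(b) serves logistic and Poisson regression, and Section~\ref{s:sharp} shows that only its constant can be improved.

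We compare the QMLE with its linear approximation $\sh=\bz+A_n^{-1}X^T\eps$. Set $u=X(\sh-\bz)$, so that $u_i=\sum_jP_{ij}\eps_j$, and
\[
Q=\sum_iw_iu_i^2,\qquad T=\sum_ib'''(\theta_i)u_i^3,\qquad G=\sum_iw_iu_i^4 .
\]
Let $\cE$ be the sure event under Condition~\ref{c:lev}(a), and the event $\{\|u\|_\infty\le1/4\}$ under Condition~\ref{c:lev}(b). Write $\varphi(s)=\min(s^2,|s|)$.

\begin{theorem}[Expansion of the QMLE]\label{t:qmle}
Under Conditions~\ref{c:b}--\ref{c:lev}, $P(\cE^c)\le n^{-11}$ and $EG\lesssim\Lambda_n$. On $\cE$ the QMLE exists, the vector $\delta=X(\hb-\sh)$ satisfies $\sum_iw_i\varphi(\delta_i)\lesssim G$, and
\begin{align}
\ell_n(y,\hb)-\ell_n(y,\bz)&=Q/2-T/6+O(G),\label{e:wilks}\\
\eps^TX(\hb-\bz)&=Q-T/2+O(G).\label{e:opt}
\end{align}
\end{theorem}

Leverage conditions for linearizing estimators go back to Huber (1973) and Mammen (1989). For likelihood ratios in growing dimension, see Portnoy (1988) and Chardon, Pathak and Zhivotovskiy (2026). The feature of Theorem~\ref{t:qmle} that we need is that $\Lambda_n$ may be large and $\delta$ need not be uniformly small.

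\subsection{Generalized AIC}

The KL principle ranks models by $E\eta_n(\hb)$. In logistic regression the QMLE fails to exist with positive probability, so we restrict the parameter space, as Basu, Feng and Lv (2014) also do. Under Condition~\ref{c:lev}(a) let $\tb=\hb$. Under Condition~\ref{c:lev}(b) assume that $\|X\bz\|_\infty\le n$, and let $\tb$ maximize $\ell_n(y,\cdot)$ over $\{\beta:\|X\beta\|_\infty\le n^2\}$.

\begin{theorem}\label{t:kl}
Under Conditions~\ref{c:b}--\ref{c:lev}, $\tb=\hb$ on $\cE$, and
\begin{align*}
E\eta_n(\tb)&=E\ell_n(y,\tb)-\tr(H_n)+O(\Lambda_n),\\
D_n:=\eta_n(\bz)-E\eta_n(\tb)&=\tfrac12\tr(H_n)+O(\Lambda_n).
\end{align*}
\end{theorem}

The first expansion underlies $\mathrm{GAIC}=-2\ell_n(y,\hb)+2\tr(\widehat H_n)$, where $\widehat H_n$ estimates $H_n$. Theorem~3 of Basu, Feng and Lv (2014) gives the remainder $o\{\tr(H_n)\}$ for $d$ below $n^{1/3}$. If $\var(Y_i)\ge w_i/M$, we obtain that conclusion whenever $\Lambda_n=o(d)$. When $\Lambda_n\to0$, we obtain the stronger remainder $o(1)$.

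\subsection{Estimating the covariance contrast matrix}

Given fitted values $\check\theta_i$, let $\widehat H_n=\widehat A_n^{-1}\widehat B_n$, where
\[
\widehat A_n=\sum_ib''(\check\theta_i)x_ix_i^T,\qquad \widehat B_n=\sum_i\{y_i-b'(\check\theta_i)\}^2x_ix_i^T .
\]
If Condition~\ref{c:lev}(a) holds or $\kappa\Lambda_n\to0$, take $\check\theta_i=x_i^T\hb$, which gives the usual plug-in estimator. Otherwise assume that $\max_i|\theta_i|\le M-1$, and let $\check\theta_i$ be $x_i^T\hb$ truncated to $[-M,M]$.

\begin{theorem}\label{t:est}
Assume Conditions~\ref{c:b}--\ref{c:lev} and $m_i^2\le Mw_i$ for all $i$. With $\Delta_n=\sum_i\kappa_im_i^2$,
\[
\tr(\widehat H_n)=\tr(H_n)+\Delta_n+O_P(\Lambda_n^{1/2}+\Lambda_n).
\]
If also $\Lambda_n\to0$ and $\var(Y_i)\ge w_i/M$ for all $i$, then
\[
\log|\widehat H_n|=\log|H_n|+\Delta_n'+O_P(\Lambda_n^{1/2}),
\]
where $\Delta_n'$ is deterministic and $\Delta_n'\asymp\Delta_n$.
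\end{theorem}

Thus, when $\Lambda_n\to0$, both errors are $o_P(1)$ if and only if $\Delta_n\to0$. The term $\Delta_n$ is the effect of a misspecified mean, which Basu, Feng and Lv (2014) suppress through their Condition~8.

\subsection{Generalized BIC}

We begin with a result that involves no probability. Suppose that the QMLE exists, and define $\hth_i,\hw_i,\hk_i,\hL$ like $\theta_i,w_i,\kappa_i,\Lambda_n$ with $\hb$ in place of $\bz$. With $\widehat A=\sum_i\hw_ix_ix_i^T$, the error of the Laplace approximation is
\[
\widehat R=\log\int_{\R^d}e^{\ell_n(y,\beta)}d\beta-\ell_n(y,\hb)-\frac d2\log(2\pi)+\frac12\log|\widehat A| .
\]
Let $\psi(t)=e^{t/2}-1-t/2$. Then $\psi(t)\sim t^2/8$ as $t\to0$, and $\psi(t)\le t^2/6$ on $[0,1]$.

\begin{theorem}[Laplace approximation]\label{t:lap}
Assume Condition~\ref{c:b}. For all $n$, $d$, $X$ and $y$ for which the QMLE exists,
\begin{equation}\label{e:lap}
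-\sum_i\hw_i\psi(\hk_i)\le\widehat R\le C_1\hL ,
\end{equation}
where $C_1$ is an absolute constant that can be replaced by $1/12$ for logistic and Poisson regression. If $\Pi$ is the distribution with density proportional to $e^{\ell_n(y,\beta)}$, then
\[
\mathrm{KL}\{N(\hb,\widehat A^{-1})\,\|\,\Pi\}\le C_1\hL+\sum_i\hw_i\psi(\hk_i).
\]
\end{theorem}

In logistic and Poisson regression with $\max_i\hk_i\le1$, we thus have $-\hL/6\le\widehat R\le\hL/12$. By Pinsker's inequality, the posterior is then within $(\hL/8)^{1/2}$ of its Gaussian approximation in total variation.

The proof treats the observations one at a time. Hence $b$ may depend on $i$, and rows with quadratic $b$ contribute nothing to either bound. A Gaussian prior amounts to $d$ such rows, so the theorem also holds for Gaussian priors, with the mode and Hessian of the log posterior.

The upper bound uses the Brascamp--Lieb inequality in the form that Ball (1989) applied to sections of the cube; Barvinok and Rudelson (2021) give a related estimate for volumes of polyhedra. Condition~\ref{c:b} and the quantities $\hk_i$ also appear in an analysis of Laplace-based sampling proposals (arXiv:2612.17215, Appendix~D).

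To compare \eqref{e:lap} with bounds based on operator norms, standardize $-\ell_n/n$ to have identity Hessian at $\hb$. In Poisson regression its fourth derivative along the $i$th standardized row is at least $n\hw_i\hk_i^2$, so the operator norm of that derivative is at least $\hL$. Boundedness of this norm, as assumed by Katsevich and Katsevich (2026), therefore forces $\hL=O(1)$, whatever the design. Theorem~\ref{t:lap} has no such restriction.

We now turn to the Bayesian principle. Give the model $\fM$ prior probability $\alpha_\fM$. Following Basu, Feng and Lv (2014), give $h(\beta)=(n^{-1}B_n)^{1/2}\beta$ a prior density $\pi$, possibly improper. Models are ranked by
\[
S(y,\fM)=\log\Big\{\alpha_\fM\,|n^{-1}B_n|^{1/2}\int e^{\ell_n(y,\beta)}\pi(h(\beta))\,d\beta\Big\}.
\]

\begin{condition}\label{c:prior}
We have $\pi\le\overline\pi$ everywhere. For some $r_n\to\infty$, we have $\pi(h(\beta))\ge\underline\pi>0$ whenever $\|A_n^{1/2}(\beta-\bz)\|_2\le2r_nd^{1/2}$.
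\end{condition}

The bounds $\underline\pi$ and $\overline\pi$ may depend on $n$. Since $B_n\preceq MA_n$, the condition follows from the prior assumption of that paper.

\begin{theorem}\label{t:bayes}
Under Conditions~\ref{c:b}--\ref{c:prior},
\begin{equation}\label{e:bayes}
S(y,\fM)=\ell_n(y,\hb)-\frac d2\log\frac n{2\pi}+\frac12\log|H_n|+\log(\alpha_\fM c_n)+O_P(\Lambda_n^{1/2}+\Lambda_n),
\end{equation}
where $(1-r_n^{-2})\underline\pi\le c_n\le\overline\pi$. For $\pi\equiv1$ one can take $c_n=1$. If $\alpha_\fM=C_0\binom pd^{-1}e^{-D_n}$, with $D_n$ as in Theorem~\ref{t:kl}, then \eqref{e:bayes} holds with $\log\alpha_\fM$ replaced by $\log C_0-\log\binom pd-\frac12\tr(H_n)$.
\end{theorem}

These are the expansions behind GBIC and $\mathrm{GBIC}_p$ in Theorems~5 and~6 of Basu, Feng and Lv (2014). We keep the complexity terms exact instead of abbreviating them to $d\log\max(n,p)$.

The proofs of \eqref{e:bayes} and of Theorem~\ref{t:est} use Condition~\ref{c:lev}(b) only through $\kappa\le1$ and $P(\cE)\to1$. By Lemma~\ref{l:mom}, $P(\cE^c)\lesssim\sum_i\kappa_i^2$. Hence Condition~\ref{c:lev} can be dropped from these two results when $\Lambda_n\to0$ and the $w_i$ are bounded away from zero.

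Because Theorem~\ref{t:lap} is deterministic, it also applies to many models at once.

\begin{corollary}\label{c:unif}
Consider any collection of nonempty models $\fM\subset\{1,\dots,p\}$ that satisfy Conditions~\ref{c:b} and~\ref{c:mom} with the same $M$, and for which $\kappa(\fM)|\fM|\log(ep)\le(600M)^{-1}$. With probability at least $1-p^{-3}$, every model in the collection has a QMLE and satisfies $|\widehat R(\fM)|\lesssim\Lambda_n(\fM)$.
\end{corollary}

Suppose that the covariates are bounded and that $\lambda_{\min}(n^{-1}A_n)$ is bounded away from zero over models of size at most $s$. The error is then of order $|\fM|^2/n$, uniformly, as soon as $s^2\log p$ is below a small multiple of $n$. Barber, Drton and Tan (2016), who allow log-Lipschitz priors, need $n$ to exceed a multiple of $s^3\max(\log p,\log^3n)$.

\section{Sharpness of the expansions}\label{s:sharp}

\begin{theorem}\label{t:low}
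Let $X$ be any design of rank $d$.
\begin{enumerate}
\item[\rm(i)] Consider logistic regression with $P(Y_i=1)=P(Y_i=0)=1/2$ and $\pi\equiv1$. Whenever the QMLE exists, the remainder in \eqref{e:bayes} with $c_n=1$ is at least $c\Lambda_n$, where $c>0$ is absolute. Under Condition~\ref{c:lev}(b) with $M=1$, and for $n$ larger than an absolute constant,
\[
E\ell_n(y,\tb)-E\eta_n(\tb)-\tr(H_n)\ge\Lambda_n/200 .
\]
\item[\rm(ii)] Consider the linear working model $b(\theta)=\theta^2/2$. There are two laws with independent centered Gaussian responses, with variances in $[1,2]$, such that every estimator of $\tr(H_n)$ has error at least $\Lambda_n^{1/2}/4$ with probability at least $1/4$ under one of them. The same holds for $\log|H_n|$.
\end{enumerate}
\end{theorem}

In the setting of part (i), the Bayesian expansion therefore has remainder $o_P(1)$ if and only if $\Lambda_n\to0$, for every sequence of designs. The remainder in Theorem~\ref{t:kl} has exact order $\Lambda_n$. By \eqref{e:lev} we have $\Lambda_n\ge d^2/n$ in both parts, so no design permits vanishing errors beyond $d=o(n^{1/2})$.

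The constants in Theorem~\ref{t:lap} are also sharp. Take Poisson regression with $d=1$ and all $y_i=1$. If all $x_i=1$, Stirling's formula gives $\widehat R/\hL\to1/12$. If half of the $x_i$ equal $1$ and half equal $-1$, the integral is that of $e^{-n\cosh\beta}$, and $\widehat R/\hL\to-1/8$.

Finally, the logarithm in Condition~\ref{c:lev}(b) cannot be removed. In the setting of part (i), take $d$ groups of size $k=\lfloor\frac12\log_2d\rfloor$, with one parameter per group. Then $\kappa=4/k$ is of order $1/\log n$. The QMLE exists only if no group has constant responses, which has probability $(1-2^{1-k})^d\to0$.

\section{Discussion}\label{s:disc}

For GLMs with deterministic design, the sum of squared leverages determines when the classical expansions of both principles are accurate. Several questions remain outside our results. We give no higher-order corrections of the kind obtained by Katsevich and Katsevich (2026), and it would be useful to have them for arbitrary designs. We analyze $\log|\widehat H_n|$ only for $\Lambda_n\to0$, although an error of order $o_P(d)$ may be attainable further out. We have not treated noncanonical links or the selection consistency of the criteria.

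\appendix
\section{Proofs of the main results}

We suppress $y$ in $\ell_n$, write $b_i'''=b'''(\theta_i)$, and let
\[
D(\theta,s)=b(\theta+s)-b(\theta)-b'(\theta)s=\int_0^s(s-t)b''(\theta+t)\,dt .
\]
Either part of Condition~\ref{c:lev} implies $\kappa\le M$. The following lemmas are proved in Appendix~\ref{s:lem}.

\begin{lemma}\label{l:sc}
Under Condition~\ref{c:b}, for all $\theta,s\in\R$ and with $w=b''(\theta)$:
\begin{enumerate}
\item[\rm(i)] $e^{-|s|}\le b''(\theta+s)/w\le e^{|s|}$ and $D(\theta,s)\ge w\max\{\varphi(s)/3,\ |s|-1\}$;
\item[\rm(ii)] $|b'(\theta+s)-b'(\theta)-ws|\le D(\theta,s)$;
\item[\rm(iii)] $D(\theta,s)+D(\theta,-s)\le2w(\cosh s-1)$;
\item[\rm(iv)] $|\log\{b''(\theta+s)/w\}-sb'''(\theta)/w|\le s^2$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:J}
For $t>0$ let
\[
J(\theta,t)=\log\Big[(2\pi t)^{-1/2}\int_\R\exp\Big\{-\frac{D(\theta,s)}{tb''(\theta)}\Big\}ds\Big].
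\]
Under Condition~\ref{c:b}, $J(\theta,t)\le C_1\log(1+t)$ with $C_1$ absolute. For logistic and Poisson regression, $J(\theta,t)\le t/12$.
\end{lemma}

\begin{lemma}\label{l:mom}
Assume Conditions~\ref{c:b} and~\ref{c:mom} and $\kappa\le M$. Then $Eu_i^4\lesssim\kappa_i^2$, $EG\lesssim\Lambda_n$, $EQ=\tr(H_n)\le Md$ and $|ET|\lesssim\Lambda_n$. If $a_i$ are deterministic and $|a_i|\lesssim h_i$, then $E(\sum_ia_iu_i)^2\lesssim\Lambda_n$.
\end{lemma}

We also use Bernstein's inequality (Boucheron, Lugosi and Massart, 2013, Theorem~2.10). Under Condition~\ref{c:mom}, for $a\in\R^n$ and $t>0$,
\begin{equation}\label{e:bern}
P(|a^T\eps|>t)\le2\exp\Big\{-\frac{t^2}{2M(\sum_jw_ja_j^2+t\|a\|_\infty)}\Big\}.
\end{equation}

\subsection{Proof of Theorem~\ref{t:qmle}}

Under Condition~\ref{c:lev}(b), apply \eqref{e:bern} with $a_j=P_{ij}$, using \eqref{e:lev} and $|P_{ij}|\le\kappa$. This gives $P(|u_i|>1/4)\le2e^{-1/(40M\kappa)}\le2(2n)^{-12}$, so $P(\cE^c)\le n^{-11}$. The bound on $EG$ is in Lemma~\ref{l:mom}. The rest of the proof is deterministic and takes place on $\cE$.

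\textbf{Part 1: Localization.} Put
\[
\theta_i^\sharp=\theta_i+u_i,\quad w_i^\sharp=b''(\theta_i^\sharp),\quad N_i=b'(\theta_i^\sharp)-b'(\theta_i)-w_iu_i,\quad D_i(s)=D(\theta_i^\sharp,s).
\]
In both cases of Condition~\ref{c:lev}, $b''\asymp w_i$ between $\theta_i$ and $\theta_i^\sharp$. Taylor's formula gives $|w_i^\sharp-w_i|\lesssim w_i|u_i|$, $|N_i|\lesssim w_iu_i^2$, and
\begin{equation}\label{e:tay}
\begin{gathered}
w_i^\sharp=w_i+b_i'''u_i+O(w_iu_i^2),\qquad N_i=\tfrac12b_i'''u_i^2+O(w_i|u_i|^3),\\
D(\theta_i,u_i)=\tfrac12w_iu_i^2+\tfrac16b_i'''u_i^3+O(w_iu_i^4).
\end{gathered}
\end{equation}
We claim that for all $s\in\R$,
\begin{equation}\label{e:abs}
|N_is|\le\tfrac12D_i(s)+Cw_iu_i^4,\qquad w_iu_i^2|s|\lesssim D_i(s)+w_iu_i^4 .
\end{equation}
In case (a) this follows from $D_i(s)\ge s^2/(2M)$ and the inequality between arithmetic and geometric means. In case (b), Lemma~\ref{l:sc}(i) gives $|N_i|\le w_iu_i^2$ and $D_i(s)\ge w_i\varphi(s)/4$. Treating $|s|\le1$ and $|s|>1$ separately, we find $u_i^2|s|\le\varphi(s)/8+2u_i^4$. This proves \eqref{e:abs}, with $C=2$ in case (b).

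The score at $\bz$ is $X^T\eps=\sum_iw_iu_ix_i$. Hence, for $v\in\R^d$ and $s=Xv$,
\begin{equation}\label{e:id}
\ell_n(\sh+v)-\ell_n(\sh)=-\sum_i\{N_is_i+D_i(s_i)\}\le CG-\frac12\sum_iD_i(s_i).
\end{equation}
The right side tends to $-\infty$ as $\|v\|_2\to\infty$. So the QMLE exists, and it is unique by strict concavity. Taking $s=\delta$ gives
\begin{equation}\label{e:gap}
0\le\ell_n(\hb)-\ell_n(\sh)\lesssim G,\qquad \sum_iw_i\varphi(\delta_i)\lesssim\sum_iD_i(\delta_i)\lesssim G .
\end{equation}

If $\|u\|_\infty\le1/4$, the argument needs only Condition~\ref{c:b} and gives $\sum_iw_i\varphi(\delta_i)\le16G$. Since $\delta$ lies in the column space of $X$, we then have $\|\delta\|_\infty^2\le\kappa\sum_iw_i\delta_i^2\le16\kappa G\max(1,\|\delta\|_\infty)$. Thus
\begin{equation}\label{e:sup}
\|\delta\|_\infty\le\max(1,16\kappa G)\qquad\text{if }\|u\|_\infty\le1/4 .
\end{equation}

\textbf{Part 2: The expansions.} We have $\ell_n(\sh)-\ell_n(\bz)=Q-\sum_iD(\theta_i,u_i)$, so \eqref{e:wilks} follows from \eqref{e:tay} and \eqref{e:gap}.

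Let $N_i'=b'(\hth_i)-b'(\theta_i^\sharp)-w_i^\sharp\delta_i$. The inner product of the score equation with $\sh-\bz$ reads
\[
\sum_iu_i(N_i+w_i^\sharp\delta_i+N_i')=0 .
\]
If $|u_i|\le1$, then $|u_iN_i'|\le D_i(\delta_i)$ by Lemma~\ref{l:sc}(ii). If $|u_i|>1$, we are in case (a), so $|N_i'|\le M|\delta_i|$ and $|u_iN_i'|\lesssim w_iu_i^2|\delta_i|$. Also $|u_i(w_i^\sharp-w_i)\delta_i|\lesssim w_iu_i^2|\delta_i|$. By \eqref{e:tay}, \eqref{e:abs} and \eqref{e:gap}, it follows that $\sum_iw_iu_i\delta_i=-T/2+O(G)$. Since $\eps^T(u+\delta)=Q+\sum_iw_iu_i\delta_i$, this proves \eqref{e:opt}. \qed

\subsection{Proof of Theorem~\ref{t:kl}}

Let $V=\eps^TX(\tb-\bz)$ and $U=\eta_n(\bz)-\eta_n(\tb)$. Then
\[
E\ell_n(\tb)-E\eta_n(\tb)=EV,\qquad D_n=EU,\qquad V-U=\ell_n(\tb)-\ell_n(\bz).
\]
In particular $0\le U\le V$.

In case (b), $\kappa\ge1/(Mn)$ by \eqref{e:lev}, so Condition~\ref{c:lev}(b) forces $n\ge300M$. On $\cE$ we have $G\le Mn/256$, and \eqref{e:sup} gives $\|X\hb\|_\infty\le n+2+Mn/16\le n^2$. Hence $\tb=\hb$ on $\cE$. In both cases, Theorem~\ref{t:qmle} now gives
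\[
V=Q-T/2+O(G),\qquad U=Q/2-T/3+O(G)\qquad\text{on }\cE .
\]
In case (a) we take expectations and apply Lemma~\ref{l:mom}.

In case (b) it remains to bound the contribution of $\cE^c$. We have $V\le2n^2\|\eps\|_1$, so $EV^2\lesssim n^6$. H\"older's inequality and $Eu_i^4\lesssim\kappa_i^2$ give
\[
E\{(V+Q+|T|)1_{\cE^c}\}\lesssim n^3P(\cE^c)^{1/2}+dP(\cE^c)^{1/4}\lesssim d/n .
\]
This is $O(\Lambda_n)$ by \eqref{e:lev}. \qed

\subsection{Proof of Theorem~\ref{t:est}}

Write $\check\theta_i=\theta_i^\sharp+\check\delta_i$. On an event whose probability tends to one,
\begin{equation}\label{e:good}
\sum_iw_i\check\delta_i^2\lesssim G,\qquad b''\asymp w_i\text{ on the interval spanned by }\theta_i,\theta_i^\sharp,\check\theta_i .
\end{equation}
In case (a) this follows from \eqref{e:gap} and $D_i(s)\ge s^2/(2M)$. In case (b) with $\kappa\Lambda_n\to0$, it follows from \eqref{e:gap} and \eqref{e:sup}. For the truncated estimator it follows from \eqref{e:gap} and $|\check\delta_i|\le\min(|\delta_i|,2M)$. We work on this event. After replacing $x_i$ by $A_n^{-1/2}x_i$, we may assume that $A_n=I$. Then $\|x_i\|_2^2=\kappa_i$ and $\|\widehat A_n^{-1}\|_2\lesssim1$.

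\textbf{Part 1: Decomposition.} Let $e_i=\eps_i+m_i$ and $t_i=u_i^2+|\check\delta_i|$. Then $Ee_i^4\lesssim w_i$ and $\sum_iw_it_i^2\lesssim G$. By \eqref{e:good} and Taylor's formula,
\begin{align*}
b''(\check\theta_i)&=w_i+b_i'''u_i+O(w_it_i),\\
\{y_i-b'(\check\theta_i)\}^2&=e_i^2-2w_ie_iu_i+O\{w_i(|e_i|t_i+u_i^2+\check\delta_i^2)\}.
\end{align*}
Put $B^\dagger=B_n+\sum_im_i^2x_ix_i^T\preceq2MI$. Then $\widehat A_n=I+F_1+Z_1$ and $\widehat B_n=B^\dagger+F_2+Z_2$, where
\[
F_1=\sum_ib_i'''u_ix_ix_i^T,\qquad F_2=\sum_i(e_i^2-Ee_i^2-2w_ie_iu_i)x_ix_i^T .
\]
The nuclear norms of $Z_1$ and $Z_2$ are at most $C\sum_iw_i\kappa_i^2(1+e_i^2)+CG=O_P(\Lambda_n)$.

For any $a\in\R^n$, the inequality $2|a_ia_j|\le a_i^2w_j/w_i+a_j^2w_i/w_j$ and \eqref{e:lev} give
\begin{equation}\label{e:frob}
\Big\|\sum_ia_ix_ix_i^T\Big\|_F^2=\sum_{i,j}a_ia_jP_{ij}^2\le\sum_i\kappa_ia_i^2/w_i .
\end{equation}
By independence, the part of $F_2$ involving $e_i^2-Ee_i^2$ has expected squared Frobenius norm $\sum_i\kappa_i^2\var(e_i^2)\lesssim\Lambda_n$. Apply \eqref{e:frob} to the rest of $F_2$, using $E(e_i^2u_i^2)\lesssim\kappa_i$, and also to $F_1$ and $Z_1$. With $K=\widehat A_n-I$, we obtain
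\begin{equation}\label{e:F}
\|K\|_F^2+\|F_2\|_F^2=O_P(\Lambda_n).
\end{equation}

\textbf{Part 2: Linear functionals.} Let $\Gamma$ be deterministic and symmetric with $\|\Gamma\|_2\lesssim1$, and put $\gamma_i=x_i^T\Gamma x_i$, so that $|\gamma_i|\lesssim\kappa_i$. We claim that
\begin{equation}\label{e:tr}
|\tr(\Gamma F_1)|+|\tr(\Gamma F_2)|=O_P(\Lambda_n^{1/2}+\Lambda_n).
\end{equation}
The sums $\sum_i\gamma_ib_i'''u_i$ and $\sum_i\gamma_iw_im_iu_i$ have second moments $O(\Lambda_n)$ by Lemma~\ref{l:mom}. So does $\sum_i\gamma_i(e_i^2-Ee_i^2)$, by independence. The remaining term is $\sum_{i,j}\gamma_iw_iP_{ij}\eps_i\eps_j$. Its diagonal part has expected absolute value $O(\Lambda_n)$. Its off-diagonal part has mean zero and variance at most
\[
2M^2\sum_{i,j}\gamma_i^2w_i^3w_jP_{ij}^2\lesssim\sum_iw_i^3\kappa_i^3\lesssim\Lambda_n .
\]
This proves \eqref{e:tr}.

\textbf{Part 3: Conclusion.} Since $\widehat A_n^{-1}=I-\widehat A_n^{-1}K=I-K+K\widehat A_n^{-1}K$,
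\begin{align*}
\tr(\widehat H_n)-\tr(B^\dagger)={}&-\tr(KB^\dagger)+\tr(K\widehat A_n^{-1}KB^\dagger)+\tr(F_2)\\
&-\tr(\widehat A_n^{-1}KF_2)+\tr(\widehat A_n^{-1}Z_2).
\end{align*}
Each term is $O_P(\Lambda_n^{1/2}+\Lambda_n)$ by \eqref{e:F}, \eqref{e:tr} and the nuclear norm bounds. As $\tr(B^\dagger)=\tr(H_n)+\Delta_n$, the first assertion follows.

For the second, $B^\dagger\succeq B_n\succeq I/M$. The matrices $K$ and $(B^\dagger)^{-1/2}(F_2+Z_2)(B^\dagger)^{-1/2}$ have traces and Frobenius norms of order $O_P(\Lambda_n^{1/2})$. For symmetric $F$ with $\|F\|_2\le1/2$, we have $\log|I+F|=\tr(F)+O(\|F\|_F^2)$. Hence $\log|\widehat H_n|=\log|B^\dagger|+O_P(\Lambda_n^{1/2})$. Finally, the eigenvalues of $B_n^{-1}(B^\dagger-B_n)$ lie in $[0,M^2]$. Therefore $\Delta_n'=\log|B^\dagger|-\log|B_n|\asymp\tr\{B_n^{-1}(B^\dagger-B_n)\}\asymp\Delta_n$. \qed

\subsection{Proof of Theorem~\ref{t:lap}}

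We allow general weights, for use in the later proofs. Given $\omega_i>0$, let $A_\omega=\sum_i\omega_ix_ix_i^T$, $k_i=x_i^TA_\omega^{-1}x_i$ and $z_i=A_\omega^{-1/2}x_i$. Define $R_\omega$ like $\widehat R$, with $A_\omega$ in place of $\widehat A$. Since the score vanishes at $\hb$,
\begin{equation}\label{e:R}
e^{R_\omega}=(2\pi)^{-d/2}\int_{\R^d}\prod_i\exp\{-D(\hth_i,z_i^Tv)\}\,dv .
\end{equation}

\textbf{Part 1: Upper bound.} The geometric Brascamp--Lieb inequality (Brascamp and Lieb, 1976; Ball, 1989) states the following. If unit vectors $\xi_i\in\R^d$ and numbers $c_i>0$ satisfy $\sum_ic_i\xi_i\xi_i^T=I$, then for nonnegative integrable functions $f_i$,
\[
\int_{\R^d}\prod_if_i(\xi_i^Tv)^{c_i}\,dv\le\prod_i\Big(\int_\R f_i\Big)^{c_i}.
\]
Take $\xi_i=z_i/k_i^{1/2}$, $c_i=\omega_ik_i$ and $f_i(t)=\exp\{-D(\hth_i,k_i^{1/2}t)/c_i\}$. Since $\sum_ic_i=d$,
\begin{align}
R_\omega&\le\sum_ic_i\log\Big[(2\pi k_i)^{-1/2}\int_\R e^{-D(\hth_i,s)/c_i}ds\Big]\notag\\
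&=\sum_i\omega_ik_i\Big\{\frac12\log\frac{\omega_i}{\hw_i}+J\Big(\hth_i,\frac{\omega_ik_i}{\hw_i}\Big)\Big\}.\label{e:up}
\end{align}
For $\omega=\hw$ the right side is $\sum_i\hw_i\hk_iJ(\hth_i,\hk_i)$, and Lemma~\ref{l:J} gives the upper bound.

\textbf{Part 2: Lower bound.} Write \eqref{e:R} as an expectation over $v\sim N(0,I)$, and use $\|v\|_2^2=\sum_i\omega_i(z_i^Tv)^2$. Jensen's inequality gives
\begin{equation}\label{e:lo}
R_\omega\ge\sum_iE\{\omega_is_i^2/2-D(\hth_i,s_i)\},\qquad s_i\sim N(0,k_i).
\end{equation}
The difference between the two sides is $\mathrm{KL}\{N(\hb,A_\omega^{-1})\,\|\,\Pi\}$. By symmetry and Lemma~\ref{l:sc}(iii), $ED(\hth_i,s_i)\le\hw_i(e^{k_i/2}-1)$. For $\omega=\hw$, the right side of \eqref{e:lo} is therefore at least $-\sum_i\hw_i\psi(\hk_i)$. This gives the lower bound and, with Part~1, the bound on the KL divergence. \qed

\subsection{Proof of Theorem~\ref{t:bayes}}

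Let $L=\sum_i\kappa_ib_i'''u_i$. By Lemma~\ref{l:mom}, $|L|+\Lambda_n+G=O_P(\Lambda_n^{1/2}+\Lambda_n)$. We work on $\cE\cap\{Q\le r_n^2d\}$, whose probability tends to one, and take $r_n^2\ge2$. We have $2\kappa_iu_i^2\le\kappa_i^2+u_i^4$ and $\kappa_i|\delta_i|\lesssim\kappa_i^2+\varphi(\delta_i)$, so
\begin{equation}\label{e:small}
\sum_ih_i(\kappa_i+u_i^2+|\delta_i|)\lesssim\Lambda_n+G .
\end{equation}

\textbf{Part 1: Upper bound.} By Lemma~\ref{l:sc}(i) and (iv),
\[
\log(\hw_i/w_i)=u_ib_i'''/w_i+O(u_i^2+|\delta_i|).
\]
Also $w_i/\hw_i\lesssim e^{|\delta_i|}$, so $\log(1+\kappa_iw_i/\hw_i)\lesssim\kappa_i+|\delta_i|$. Apply \eqref{e:up} with $\omega=w$, then Lemma~\ref{l:J} and \eqref{e:small}. This gives
\begin{equation}\label{e:U}
R_w\le-L/2+C(\Lambda_n+G).
\end{equation}

\textbf{Part 2: Lower bound.} Let $\mathcal V=\{v:v^TA_nv\le r_n^2d\}$. Its probability $\gamma$ under $N(0,A_n^{-1})$ is at least $1-r_n^{-2}$ by Markov's inequality. Let $\nu$ be this Gaussian law conditioned on $\mathcal V$, and put $s_i=x_i^Tv$. By spherical symmetry of $A_n^{1/2}v$, we have $E_\nu s_i^2=\lambda\kappa_i$ for a common $\lambda\in(0,1]$. Moreover,
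\[
E_\nu(\cosh s_i-1-s_i^2/2)\le\psi(\kappa_i)/\gamma\lesssim\kappa_i^2 .
\]
We use the identity in \eqref{e:id} and Jensen's inequality. The linear terms $N_is_i$ have mean zero under $\nu$, so Lemma~\ref{l:sc}(iii) gives
\begin{align*}
\log\int_{\mathcal V}e^{\ell_n(\sh+v)}dv&-\ell_n(\sh)-\frac d2\log(2\pi)+\frac12\log|A_n|-\log\gamma\\
&\ge\sum_iE_\nu\{w_is_i^2/2-w_i^\sharp(\cosh s_i-1)\}\\
&\ge-\frac\lambda2\sum_i\kappa_i(w_i^\sharp-w_i)-C\Lambda_n\\
&\ge-|L|/2-C(\Lambda_n+G).
\end{align*}
The last step uses \eqref{e:tay} and \eqref{e:small}. By \eqref{e:gap}, we may replace $\ell_n(\sh)$ by $\ell_n(\hb)$ at the cost of enlarging $C$.

\textbf{Part 3: Conclusion.} Since $\|A_n^{1/2}(\sh-\bz)\|_2^2=Q\le r_n^2d$, the prior density is at least $\underline\pi$ on $\sh+\mathcal V$. Combine this with $\pi\le\overline\pi$, \eqref{e:U} and Part~2, and use $|n^{-1}B_n|/|A_n|=n^{-d}|H_n|$. This proves \eqref{e:bayes}. For $\pi\equiv1$ we may take $\mathcal V=\R^d$ and $\gamma=1$. The last assertion follows from Theorem~\ref{t:kl}. \qed

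\subsection{Proof of Corollary~\ref{c:unif}}

Fix a model of size $d$. We have $Q^{1/2}=\|A_n^{-1/2}X^T\eps\|_2$, which is at most twice the maximum of $v^TA_n^{-1/2}X^T\eps$ over a $1/2$-net of the unit sphere with at most $5^d$ points. By \eqref{e:bern} with $t=1/(8\kappa^{1/2})$,
\[
P(\kappa Q>1/16)\le2\cdot5^de^{-1/(144M\kappa)}\le2\cdot5^d(ep)^{-4d}.
\]
There are at most $p^d$ models of size $d$, so these probabilities sum to at most $p^{-3}$.

If $\kappa Q\le1/16$, then $\|u\|_\infty\le1/4$ and $G\le Q/16$. The QMLE exists, and $\|\delta\|_\infty\le1$ by \eqref{e:sup}. Thus $|\log(\hw_i/w_i)|\le5/4$. It follows that $\hk_i\le e^{5/4}\kappa_i\le1$ and $\hL\le e^{15/4}\Lambda_n$. Now apply Theorem~\ref{t:lap}. \qed

\subsection{Proof of Theorem~\ref{t:low}}

\textbf{Part 1: The Bayesian principle.} In (i) we have $\bz=0$, $w_i=1/4$, $H_n=I$ and $\kappa_i\le4$. The remainder in \eqref{e:bayes} equals $R_w$. The function $f(t)=1/4-b''(t)=\frac14\tanh^2(t/2)$ is even and increases on $[0,\infty)$, and $f(t)\ge t^2/28$ on $[0,2]$. Put $g(\theta,s)=s^2/8-D(\theta,s)\ge0$. For every $\theta$ and $0\le s\le2$,
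\[
g(\theta,s)+g(\theta,-s)=\int_0^s(s-t)\{f(\theta+t)+f(\theta-t)\}dt\ge\int_0^s(s-t)f(t)\,dt\ge\frac{s^4}{336},
\]
because $\max(|\theta+t|,|\theta-t|)\ge t$. Now use \eqref{e:lo} with $\omega=w$. Restricting the expectation to $|s_i|\le\kappa_i^{1/2}$ gives $R_w\ge c\Lambda_n$.

\textbf{Part 2: The KL principle.} Work on $\cE$, and let $a_i=b'(\hth_i)-1/2$ and $r=u/4$. The vector $r$ is the orthogonal projection of $\eps$ onto the column space of $X$. By the score equation, it is also the projection of $a$. Since $\hth_i=2\,\mathrm{artanh}(2a_i)$ and $Q=4\|r\|_2^2$,
\[
V=\sum_ia_i\hth_i\ge\sum_i\Big(4a_i^2+\frac{16}3a_i^4\Big)=Q+\sum_i\Big\{4(a_i-r_i)^2+\frac{16}3a_i^4\Big\}.
\]
Either $|a_i|\ge|r_i|/2$ or $|a_i-r_i|\ge|r_i|/2$. As $|r_i|\le1$, each term of the last sum is at least $r_i^4/3$. Thus $V\ge Q+G/192$ on $\cE$.

Off $\cE$ we have $V\ge0$, $Q\le n$ and $G\le\kappa Q^2\le n^2$. Also $EQ=d$ and $EG\ge\sum_iw_i(Eu_i^2)^2=\Lambda_n$. Therefore $EV\ge d+\Lambda_n/192-2n^{-9}$. Since $\Lambda_n\ge4/n$, the claim follows.

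\textbf{Part 3: Estimation.} In (ii), $\Lambda_n=\sum_ih_i^2$. Let $\tau_i=h_i/\Lambda_n^{1/2}\le1$, and compare the variances $1$ and $1+\tau_i$. Under the first law $H_n=I$. Under the second, $H_n$ has eigenvalues in $[1,2]$ and $\tr(H_n)-d=\sum_ih_i\tau_i=\Lambda_n^{1/2}$, so $\log|H_n|\ge\Lambda_n^{1/2}/2$.

The KL divergence of the second law from the first is $\frac12\sum_i\{\tau_i-\log(1+\tau_i)\}\le1/4$. Their total variation distance is thus below $1/2$. The events that an estimator lies strictly within $\Lambda_n^{1/4\cdot2}/4=\Lambda_n^{1/2}/4$ of each of the two target values are disjoint. Hence one of them has probability at most $3/4$ under its own law. \qed

\section{Proofs of lemmas}\label{s:lem}

\subsection{Proof of Lemma~\ref{l:sc}}

We have $|(\log b'')'|\le1$ and $|(\log b'')''|\le2$. These give the first part of (i), and (iv). Integrating twice, $D(\theta,s)\ge w(e^{-|s|}-1+|s|)$, which gives the rest of (i). The left side of (ii) equals $|\int_0^s(s-t)b'''(\theta+t)dt|$, which is at most $D(\theta,s)$.

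For (iii), let $g(s)=b''(\theta+s)+b''(\theta-s)$. Then $g''\le g$ and $g'(0)=0$, so $g'\cosh-g\sinh\le0$ on $[0,\infty)$. Hence $g/\cosh$ is nonincreasing there, and $g(s)\le2w\cosh s$. Integrating twice gives (iii). \qed

\subsection{Proof of Lemma~\ref{l:J}}

Let $g(s)=D(\theta,s)/b''(\theta)$. All constants in this proof are absolute. If $t\ge1$, then $g(s)\ge|s|-1$ gives $\int e^{-g/t}\le2et$, which suffices.

Let $t\le1$. The region $|s|\ge1$ contributes at most $6te^{-1/(3t)}\le Ct^{3/2}$. On $[-1,1]$ write $g(s)=s^2/2+\rho(s)$. By Condition~\ref{c:b} and Lemma~\ref{l:sc}(i),
\[
|\rho(s)|\le C|s|^3,\qquad |\rho(s)+\rho(-s)|\le Cs^4,\qquad g(s)\ge s^2/3 .
\]
The inequality $e^{-a}\le1-a+\frac12a^2\max(1,e^{-a})$ yields
\[
e^{-g(s)/t}\le e^{-s^2/(2t)}\Big\{1-\frac{\rho(s)}t\Big\}+\frac{\rho(s)^2}{2t^2}e^{-s^2/(3t)} .
\]
On integrating over $[-1,1]$, the odd part of $\rho$ cancels, and the integral is at most $(2\pi t)^{1/2}(1+Ct)$. This proves the general bound.

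For the two special families, write $\log\Gamma(a)=(a-\frac12)\log a-a+\frac12\log(2\pi)+\varrho(a)$. Stirling's formula gives $0<\varrho(a)<1/(12a)$ for all $a>0$. In Poisson regression $g(s)=e^s-1-s$, and the gamma integral gives $J(\theta,t)=\varrho(1/t)\le t/12$.

In logistic regression put $\mu=b'(\theta)$ and $N=1/\{t\mu(1-\mu)\}$. Then $D(\theta,s)=\log(1-\mu+\mu e^s)-\mu s$. The substitution $v=\mu e^s/(1-\mu)$ gives
\[
\int_\R e^{-ND(\theta,s)}ds=\frac{\Gamma(N\mu)\,\Gamma(N-N\mu)}{\Gamma(N)\,\mu^{N\mu}(1-\mu)^{N-N\mu}} .
\]
Hence $J(\theta,t)=\varrho(N\mu)+\varrho(N-N\mu)-\varrho(N)\le1/\{12N\mu(1-\mu)\}=t/12$. \qed

\subsection{Proof of Lemma~\ref{l:mom}}

By independence, \eqref{e:lev} and $P_{ij}^2\le\kappa_i\kappa$,
\[
Eu_i^4\le3\Big(\sum_jP_{ij}^2E\eps_j^2\Big)^2+\sum_jP_{ij}^4E\eps_j^4\lesssim\kappa_i^2 .
\]
Thus $EG\lesssim\Lambda_n$. Since $Q=\eps^TXA_n^{-1}X^T\eps$ and $B_n\preceq MA_n$, we have $EQ=\tr(H_n)\le Md$. Next,
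\[
|ET|=\Big|\sum_{i,j}b_i'''P_{ij}^3E\eps_j^3\Big|\lesssim\sum_{i,j}w_iw_jP_{ij}^2\,\frac{\kappa_i+\kappa_j}2=\Lambda_n .
\]
Finally let $P=(P_{ij})$ and $W=\mathrm{diag}(w_i)$. The matrix $W^{1/2}PW^{1/2}$ is an orthogonal projection, so
\[
E(a^Tu)^2\le Ma^TPWPa=Ma^TPa\le M\sum_ia_i^2/w_i\lesssim\Lambda_n .\qquad\qed
\]

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=1pt}
\item Akaike, H. (1973). Information theory and an extension of the maximum likelihood principle. In \emph{Second International Symposium on Information Theory}, 267--281.
\item \emph{Autoregressive proposals based upon Laplace approximations} (2026). arXiv:2612.17215.
\item Bach, F. (2010). Self-concordant analysis for logistic regression. \emph{Electron. J. Statist.} 4, 384--414.
\item Ball, K. (1989). Volumes of sections of cubes and related problems. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 1376, 251--260.
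\item Barber, R. F., Drton, M. and Tan, K. M. (2016). Laplace approximation in high-dimensional Bayesian regression. arXiv:1503.08337.
\item Barvinok, A. and Rudelson, M. (2021). A quick estimate for the volume of a polyhedron. Preprint.
\item Basu, P., Feng, Y. and Lv, J. (2014). Model selection in high-dimensional misspecified models. arXiv:1412.7468.
\item Bhattacharya, A. and Pati, D. (2020). Nonasymptotic Laplace approximation under model misspecification. arXiv:2005.07844.
\item Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.
\item Brascamp, H. J. and Lieb, E. H. (1976). Best constants in Young's inequality, its converse, and its generalization to more than three functions. \emph{Adv. Math.} 20, 151--173.
\item Chardon, H., Pathak, R. and Zhivotovskiy, N. (2026). Beyond modern asymptotics for log-likelihood ratios in logistic regression. arXiv:2608.02507.
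\item Chen, J. and Chen, Z. (2008). Extended Bayesian information criteria for model selection with large model spaces. \emph{Biometrika} 95, 759--771.
\item Demirkaya, E., Feng, Y., Basu, P. and Lv, J. (2018). Large-scale model selection with misspecification. arXiv:1803.07418.
\item Huber, P. J. (1973). Robust regression: asymptotics, conjectures and Monte Carlo. \emph{Ann. Statist.} 1, 799--821.
\item Katsevich, A. (2023). Tight bounds on the Laplace approximation accuracy in high dimensions. arXiv:2305.17604.
\item Katsevich, A. (2024). The Laplace asymptotic expansion in high dimensions. arXiv:2406.12706.
\item Katsevich, A. and Katsevich, A. (2026). High-dimensional Laplace asymptotics up to the concentration threshold. arXiv:2602.23151.
\item Lee, J., Chae, M. and Martin, R. (2024). Advances in Bayesian model selection consistency for high-dimensional generalized linear models. arXiv:2408.04359.
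\item Li, H. and Lu, X. (2026). Bernstein--von Mises theorem for sparse generalized linear models. arXiv:2605.27137.
\item Lv, J. and Liu, J. S. (2014). Model selection principles in misspecified models. \emph{J. Roy. Statist. Soc. Ser. B} 76, 141--167.
\item Mammen, E. (1989). Asymptotics with increasing dimension for robust regression with applications to the bootstrap. \emph{Ann. Statist.} 17, 382--400.
\item Portnoy, S. (1988). Asymptotic behavior of likelihood methods for exponential families when the number of parameters tends to infinity. \emph{Ann. Statist.} 16, 356--366.
\item Schwarz, G. (1978). Estimating the dimension of a model. \emph{Ann. Statist.} 6, 461--464.
\item Takeuchi, K. (1976). Distribution of informational statistics and a criterion of model fitting (in Japanese). \emph{Suri-Kagaku} 153, 12--18.
\item White, H. (1982). Maximum likelihood estimation of misspecified models. \emph{Econometrica} 50, 1--25.
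\end{list}}

\end{document}
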